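\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\pf}{\noindent{\bf Proof}\quad}
\newcommand{\epf}{\hspace*{\fill}$\blacksquare$\medskip}
\newcommand{\rem}{\noindent{\bf Remark}\quad}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\mean}{mean}

\begin{document}

\title{Nonlinear Stability of Bose-Einstein Condensates in an Infinite Lattice: a Sharp Landau Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cubic nonlinear Schr\"odinger equation with a periodic potential is studied on all of space, in one, two and three dimensions. A stationary Bloch state is shown to be nonlinearly stable for all time, under localized perturbations of both the condensate and the potential, if its Bogoliubov energy is coercive modulo a slowly varying phase. The state may carry a current. For nodeless states whose Bogoliubov energy is nonnegative on a single cell, this Landau condition is also necessary. If the equation is damped, however weakly, it is necessary for every nodeless state. Each nodeless repulsive solution of Deconinck, Frigyik and Kutz, with trivial or nontrivial phase, is thereby found to have a sharp amplitude threshold, for which explicit bounds are given. In the presence of damping, all real states with nodes and all attractive states are unstable.
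\end{abstract}

\section{Introduction}

A dilute Bose-Einstein condensate in an optical lattice is described in the mean-field approximation by
\begin{equation}\label{nls}
i\Psi_t=-\tfrac12\Delta\Psi+\alpha|\Psi|^2\Psi+V(x)\Psi,\qquad x\in\R^d,\quad d\le3 .
\end{equation}
The potential $V$ is periodic. Repulsive atoms correspond to $\alpha=1$ and attractive atoms to $\alpha=-1$.

Deconinck, Frigyik and Kutz \cite{dfk} extended the exact elliptic solutions of \cite{bcdkp} to two and three dimensions. They proved that a positive solution has no exponentially growing mode if $\alpha=1$, and has one if $\alpha=-1$. Their other conclusions came from simulations on a few periods. These indicated that a stable repulsive solution must stay away from zero and that no attractive solution is stable. The analysis of solutions with nontrivial phase, which carry a current, was left open.

Much of the later work is linear. Bronski and Rapti \cite{br} gave criteria for the spectral instability of real one-dimensional states. Wu and Niu \cite{wn}, and in two dimensions Chen and Wu \cite{cw}, computed where the second variation of the energy of a Bloch state is positive. They interpreted this positivity as the lattice form of Landau's criterion for superfluidity \cite{landau}. On the nonlinear side, Bengel and de Rijk \cite{bdr} proved the orbital stability of one-dimensional pulse trains of \eqref{nls} under perturbations of the same period. Stability of periodic waves under localized perturbations is harder, because the second variation has no spectral gap. It has recently been established for several constant-coefficient equations on the line \cite{bgr,bur,cgp}. For stationary flow past an impurity in a uniform one-dimensional condensate, see \cite{hakim,crit}. We know of no earlier nonlinear stability theorem for current-carrying states of \eqref{nls} on the infinite lattice, nor of a converse.

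Here both are proved, for an arbitrary smooth periodic potential. A flow is superfluid if it survives weak defects, so a state will be called stable if it withstands small localized changes of the initial data and of the potential. The results are as follows.
\begin{itemize}
\item The Landau condition, (L) below, implies nonlinear stability for all time, with a Lipschitz bound (Theorem \ref{suff}).
\item For nodeless states that satisfy the one-cell condition (C) below, stability is \emph{equivalent} to (L). No borderline case is left undecided. With damping, (C) is not needed (Theorem \ref{nec}).
\item Each nodeless repulsive solution of \cite{dfk} is stable above an amplitude threshold, which is sharp and is bounded explicitly from both sides (Theorem \ref{exact}).
\item With damping, the two numerical conclusions of \cite{dfk} quoted above hold for every periodic potential, the first one for real states (Theorems \ref{real} and \ref{attr}).
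\end{itemize}

Several ingredients have precedents. Coercivity modulo a space-dependent phase is the principle behind \cite{bgr,bur}, and it underlies the theory of constant backgrounds \cite{zhidkov,maris}. Factoring out the background is a standard device \cite{lm}. The resonant emission of waves by a defect is Landau's mechanism; see also \cite{ap}. That damping destabilizes a saddle of the energy \cite{bkmr}, and that an odd Morse index forces a real eigenvalue \cite{kks}, are familiar for discrete spectra. The necessity proof below combines these mechanisms with a superposition of distant translates, which converts nonlinear stability into a uniform linear estimate.

Section \ref{sec:exact} recalls the exact solutions, and Section \ref{sec:stab} proves the criterion. It is applied to repulsive condensates in Section \ref{sec:rep} and to attractive ones in Section \ref{sec:att}. A discussion and two technical appendices follow.

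\section{Exact solutions}\label{sec:exact}

Let $V$ be smooth and real, with period $\ell_i$ in $x_i$. Denote the period lattice by $\Lambda$ and its reciprocal lattice by $\Lambda^*$. A \emph{Bloch state} is a smooth solution $\Psi=e^{-i\omega t}\psi(x)\not\equiv0$ with $\psi(x+\ell)=e^{i\kappa\cdot\ell}\psi(x)$ for all $\ell\in\Lambda$ and some $\kappa\in\R^d$. Its density $\rho=|\psi|^2$ and current $j=\im(\bar\psi\nabla\psi)$ are periodic, and
\begin{equation}\label{H}
H\psi=0,\qquad H=-\tfrac12\Delta+V+\alpha\rho-\omega,\qquad \nabla\cdot j=0 .
\end{equation}
If $\psi$ is nodeless, that is, has no zeros, then $\psi=\sqrt\rho\,e^{i\theta}$ and $j=\rho\nabla\theta$.

The solutions of \cite{dfk} are products of functions $\psi_i(x_i)=r_ie^{i\theta_i}$ with
\begin{equation}\label{factor}
r_i^2=A_i\sn^2(m_ix_i,k_i)+B_i,\qquad \theta_i'=\frac{c_i}{r_i^2},\qquad
c_i^2=m_i^2\frac{B_i}{A_i}(A_i+B_i)(A_i+k_i^2B_i).
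\end{equation}
Here $m_i>0$, $0\le k_i<1$ and $\ell_i=2K(k_i)/m_i$. Either $A_i>0$ and $B_i\ge0$, or $A_i<0$ and $-A_i\le B_i\le-A_i/k_i^2$. When $c_i=0$, the factor $\psi_i$ is a real multiple of $\sn$, $\cn$ or $\dn$. Only the $\sn$ and $\cn$ factors have zeros. Each factor solves Lam\'e's equation
\[
-\tfrac12\psi_i''+W_i\psi_i=\omega_i\psi_i,\qquad W_i=m_i^2k_i^2\sn^2(m_ix_i,k_i),\qquad
\omega_i=\tfrac12m_i^2\Big(1+k_i^2+k_i^2\frac{B_i}{A_i}\Big).
\]
Put $\varrho=\prod_ir_i^2$. For each $s>0$ we obtain the Bloch state\footnote{The parameter $s$ can be absorbed in $A_1$ and $B_1$. In the arXiv version of \cite{dfk}, the formula for $V$ omits $\alpha$, and the last term of $\omega_i$ lacks the factor $\frac12$.}
\begin{equation}\label{family}
\psi=\sqrt s\,\prod_i\psi_i,\qquad V=-\alpha s\varrho+\sum_iW_i,\qquad\omega=\sum_i\omega_i .
\end{equation}
For this family, $H=\sum_i(-\frac12\partial_i^2+W_i-\omega_i)$ does not depend on $s$.

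We call $\psi_i$ a \emph{lowest-band} factor if $A_i<0$ or $k_i=0$. In that case $\omega_i$ is the lowest eigenvalue of $-\frac12\partial_i^2+W_i$ among functions with the Floquet multiplier of $\psi_i$. Indeed, if $A_i<0$ and $k_i>0$, then $\omega_i$ lies in the first band $[m_i^2k_i^2/2,\,m_i^2/2]$, whose edge eigenfunctions are $\dn$ and $\cn$. If $k_i=0$, then $\psi_i$ is a combination of $\cos m_ix_i$ and $\sin m_ix_i$, and is antiperiodic over $\ell_i=\pi/m_i$. All the repulsive nontrivial-phase solutions simulated in \cite{dfk} consist of lowest-band factors.

\section{Nonlinear stability}\label{sec:stab}

Fix a Bloch state $\psi$. We add to \eqref{nls} a real static impurity potential $U\in H^2(\R^d)$ and the usual phenomenological damping $\gamma\ge0$ \cite{cmb}. For $u=e^{i\omega t}\Psi$ the equation is
\begin{equation}\label{pert}
u_t=-(i+\gamma)\big(-\tfrac12\Delta+V+U-\omega+\alpha|u|^2\big)u .
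\end{equation}
If $\gamma=0$, this is \eqref{nls} with potential $V+U$. We write $u=\psi+w$ with $w(0)\in H^2$. There is a unique solution $w\in C([0,T^*);H^2)\cap C^1([0,T^*);L^2)$, and it continues as long as $\|w\|_{H^1}$ stays bounded (Appendix A).

Let $\ip fg=\re\int\bar fg$, and let $\|\cdot\|$ be the $L^2$ norm. Define
\[
n_f=\re(\bar\psi f),\qquad \cL f=Hf+2\alpha n_f\psi,\qquad h(f)=\ip f{Hf},\qquad Q(f)=h(f)+2\alpha\|n_f\|^2 .
\]
The operator $\cL$ is real-linear and symmetric. Its form $Q$, defined on $H^1$, is the Bogoliubov energy. The energy of $u$ relative to $\psi$ is
\[
\cE(u)=h(w)+\frac\alpha2\,\big\||u|^2-\rho\big\|^2 .
\]
Equation \eqref{pert} reads $w_t=-(i+\gamma)G$, with $G=Hw+\big(\alpha(|u|^2-\rho)+U\big)u$. Therefore
\begin{equation}\label{decay}
\frac d{dt}\Big(\cE(u)+\int U(|u|^2-\rho)\Big)=2\ip G{w_t}=-2\gamma\|G\|^2\le0 .
\end{equation}

A slowly varying phase costs little energy, and the distance to $\psi$ must allow for this. With infima over real $\phi\in H^3$, set
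\[
D(u)^2=\inf_\phi\Big(\|e^{-i\phi}u-\psi\|_{H^1}^2+\|\nabla\phi\|_{H^2}^2\Big),\qquad
\tn f^2=\inf_\phi\Big(\|f-i\phi\psi\|_{H^1}^2+\|\nabla\phi\|_{H^2}^2\Big).
\]
Clearly $D(\psi+w)\le\|w\|_{H^1}$. The quantity $\tn f$ is the distance from $(f,0)$ to the real subspace $\{(i\phi\psi,\nabla\phi)\}$ of $H^1\times H^2$. Hence $\tn f^2$ is a bounded quadratic form on $H^1$.

\medskip\noindent{\bf Definition}\quad The state $\psi$ is \emph{stable at damping $\gamma$} if for each $\delta>0$ there is $\epsilon>0$ such that $\|w(0)\|_{H^2}+\|U\|_{H^2}\le\epsilon$ implies $D(u(t))\le\delta$ for all $t\in[0,T^*)$. Otherwise it is \emph{unstable}. The \emph{Landau condition} is that, for some $c>0$,
\begin{equation}\tag{L}
Q(f)\ge c\,\tn f^2\qquad\text{for all }f\in H^1 .
\end{equation}

Three elementary facts are used repeatedly. First, the Poincar\'e inequality on each cell gives
\begin{equation}\label{poinc}
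\|g\|\le C(\|\rho g\|+\|\nabla g\|).
\end{equation}
Second, \eqref{H} and an integration by parts give, for complex $g$,
\begin{equation}\label{sub}
H(g\psi)=-\nabla g\cdot\nabla\psi-\tfrac12\psi\Delta g,\qquad
h(g\psi)=\int\tfrac12\rho|\nabla g|^2+j\cdot\im(\bar g\nabla g).
\end{equation}
Third, if $f=z+i\phi\psi$, then $n_f=n_z$ and $h(f)=h(z)+2\ip{H(i\phi\psi)}z+\frac12\int\rho|\nabla\phi|^2$. Consequently
\begin{equation}\label{bdd}
|Q(f)|\le C\tn f^2,\qquad\|n_f\|_{H^1}\le C\tn f .
\end{equation}

\subsection{Sufficiency of the Landau condition}

\begin{lem}\label{coer}
If {\rm (L)} holds, there are $\delta_0,c,C>0$ such that $D(u)\le\delta_0$ implies
\[
cD(u)^2\le\cE(u)\le CD(u)^2,\qquad \big\||u|^2-\rho\big\|\le CD(u).
\]
\end{lem}

\pf Let $D(u)<\sigma\le1$. Write $u=e^{i\phi}(\psi+z)$ with $\|z\|_{H^1}^2+\|\nabla\phi\|_{H^2}^2\le\sigma^2$, and put $f=z+i\phi\psi$. Then $\tn f\le\sigma$. Also $|u|^2-\rho=2n_z+|z|^2$, which is $O(\sigma)$ in $L^2$.

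We have $w=g\psi+e^{i\phi}z$ with $g=e^{i\phi}-1$. Now $\im(\bar g\nabla g)=\nabla(\phi-\sin\phi)$, where $\phi-\sin\phi\in W^{1,1}$. Since $\nabla\cdot j=0$, the current term in \eqref{sub} integrates to zero. Thus
\begin{align*}
h(g\psi)&=\tfrac12\int\rho|\nabla\phi|^2,\\
H(g\psi)&=e^{i\phi}\big(H(i\phi\psi)+\tfrac12|\nabla\phi|^2\psi\big),\\
h(e^{i\phi}z)&=h(z)+\int\nabla\phi\cdot\im(\bar z\nabla z)+\tfrac12|\nabla\phi|^2|z|^2 .
\end{align*}
Expanding $h(w)$ with these formulas gives the exact identity
\begin{equation}\label{expand}
\cE(u)-Q(f)=\int\nabla\phi\cdot\im(\bar z\nabla z)+|\nabla\phi|^2\big(n_z+\tfrac12|z|^2\big)+2\alpha n_z|z|^2+\frac\alpha2|z|^4 .
\end{equation}
The right side is $O(\sigma^3)$, because $H^2\subset L^\infty$ and $H^1\subset L^3\cap L^4$. With \eqref{bdd}, this gives $\cE(u)\le C\sigma^2$.

For the lower bound, choose a second decomposition $f=z'+i\phi'\psi$ with
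\[
\big(\|z'\|_{H^1}^2+\|\nabla\phi'\|_{H^2}^2\big)^{1/2}\le\tn f+\sigma^2 .
\]
The difference $p=\phi'-\phi$ satisfies $ip\psi=z-z'$. By \eqref{poinc}, $\|p\|_{H^3}\le C\sigma$. Next,
\[
e^{-i\phi'}u-\psi=z'+(e^{-ip}-1+ip)\psi+(e^{-ip}-1)z ,
\]
and the last two terms are $O(\sigma^2)$ in $H^1$. Hence $D(u)\le\tn f+C\sigma^2$. By (L) and \eqref{expand},
\[
\cE(u)\ge c\,(D(u)-C\sigma^2)_+^2-C\sigma^3 .
\]
Letting $\sigma$ decrease to $D(u)$ proves the lemma. \epf

\begin{theo}\label{suff}
Let $\psi$ be a Bloch state satisfying {\rm (L)}. There are $\epsilon_0,C>0$, independent of $\gamma\ge0$, such that if $D(u(0))+\|U\|\le\epsilon_0$, then the solution of \eqref{pert} is global and
\begin{equation}\label{lip}
D(u(t))\le C\big(D(u(0))+\|U\|\big)\qquad\text{for all }t\ge0 .
\end{equation}
In particular, $\psi$ is stable at every damping $\gamma\ge0$.
\end{theo}

\pf Since $\|e^{-i\phi}v\|_{H^1}\le(1+\|\nabla\phi\|_\infty)\|v\|_{H^1}$, the function $\min(D,1)$ is Lipschitz on $\psi+H^1$. It is therefore continuous along the solution. Write $D(t)=D(u(t))$. As long as $D\le\delta_0$, Lemma \ref{coer} and \eqref{decay} give
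\[
cD(t)^2\le CD(0)^2+C\|U\|\big(D(0)+D(t)\big).
\]
This implies \eqref{lip}. If $\epsilon_0$ is small, $D(t)$ cannot reach $\delta_0$, so \eqref{lip} holds on $[0,T^*)$.

Let $Y=|u|^2-\rho$ and $Z=\alpha Y+U$. By Lemma \ref{coer}, $\|Y\|$, $\|Z\|$ and $h(w)$ are bounded. Using $\re(\bar wu)=Y-n_w$, we find
\[
\frac12\frac d{dt}\|w\|^2=\ip w{-iZ\psi}-\gamma h(w)-\gamma\int Z(Y-n_w)\le C(1+\gamma)(1+\|w\|).
\]
So $\|w\|$ is bounded on finite time intervals. The same holds for $\|\nabla w\|$, since $\frac12\|\nabla w\|^2\le h(w)+C\|w\|^2$. Hence $T^*=\infty$. \epf

\rem Estimate \eqref{lip} keeps the density uniformly close to $\rho$ in $L^2$, and rules out algebraic as well as exponential growth of $D$. For $d=3$, Sobolev's inequality $\|\phi\|_{L^6}\le C\|\nabla\phi\|$ gives $\|u-\psi\|_{L^6}\le CD(u)$. In three dimensions, therefore, even the phase does not drift.

\subsection{Necessity of the Landau condition}

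For nodeless $\psi$, write $f=\psi(a+ib)$ with $a$ and $b$ real. Then $n_f=\rho a$. From \eqref{sub} and $\nabla\cdot j=0$,
\begin{equation}\label{hydro}
Q(f)=\int\tfrac12\rho|\nabla a|^2+\tfrac12\rho|\nabla b|^2+2\rho\,a\,\nabla\theta\cdot\nabla b+2\alpha\rho^2a^2 .
\end{equation}
Furthermore,
\begin{equation}\label{equiv}
c\,\tn f^2\le\|a\|_{H^1}^2+\|\nabla b\|^2\le C\tn f^2 .
\end{equation}
The second inequality follows from $f-i\phi\psi=\psi(a+i(b-\phi))$. For the first, take as $\phi$ the part of $b$ with frequencies $|\xi|\le1$. Young's inequality in \eqref{hydro} now gives
\begin{equation}\label{gard}
\tn f^2\le C\big(Q(f)+\|n_f\|^2\big).
\end{equation}

The \emph{one-cell condition} is
\begin{equation}\tag{C}
\text{the integral in \eqref{hydro}, taken over one cell, is nonnegative for all periodic $a,b$.}
\end{equation}
This integral is the second variation of the energy per cell, at fixed $\omega$, among functions with the same $\kappa$ as $\psi$. Thus (C) holds for every nodeless local minimizer in that class. It also holds if $\alpha=1$ and $H\ge0$ on that class.

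The link between nonlinear stability and the linear problem is the following lemma, proved in Appendix B.

\begin{lem}\label{lin}
Let $\psi$ be any Bloch state that is stable at damping $\gamma\ge0$. There is $C$ such that, for all $f(0)\in H^2$ and real $U\in H^2$, the solution of
\begin{equation}\label{lineq}
f_t=-(i+\gamma)(\cL f+U\psi)
\end{equation}
satisfies $\tn{f(t)}\le C\big(\|f(0)\|_{H^2}+\|U\|_{H^2}\big)$ for all $t\ge0$.
\end{lem}

\begin{theo}\label{nec}
Let $\psi$ be a nodeless Bloch state. Suppose that $\gamma>0$, or that $\gamma=0$ and {\rm (C)} holds. Then $\psi$ is stable at damping $\gamma$ if and only if {\rm (L)} holds.

Moreover, any Bloch state, with or without nodes, for which $Q$ takes a negative value is unstable at every $\gamma>0$.
\end{theo}

\pf Sufficiency is Theorem \ref{suff}. Assume that $\psi$ is stable at damping $\gamma$.

\emph{Step 1: if $\gamma>0$, then $Q\ge0$.} This step allows nodes. Suppose $Q(f_0)<0$; by density we may take $f_0\in H^2$. Solve \eqref{lineq} with $U=0$ and $f(0)=f_0$. Then $\frac d{dt}Q(f)=-2\gamma\|\cL f\|^2$. By Lemma \ref{lin} and \eqref{bdd}, $Q(f(t))$ is bounded, so $\int_0^\infty\|\cL f\|^2dt<\infty$. Integrating \eqref{lineq} and using the Cauchy--Schwarz inequality gives $\|f(t)\|\le C\sqrt{1+t}$. But
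\[
0<-Q(f_0)\le-Q(f(t))\le\|f(t)\|\,\|\cL f(t)\| .
\]
Hence $\|\cL f(t)\|^2\ge c/(1+t)$, which is not integrable. This proves $Q\ge0$, and with it the last assertion of the theorem. From now on $\psi$ is nodeless.

\emph{Step 2: the response to a static impurity.} Let $X_r$ consist of the functions $\psi(a+ib)$ with real $a,b\in H^\infty$ whose Fourier transforms vanish within distance $r$ of $\Lambda^*$. The union of the $X_r$, $r>0$, is dense in $H^1$. In the variables $(a,b)$, $\cL$ is a differential operator with smooth real periodic coefficients. So $X_r$ is invariant under $\cL$, as well as under multiplication by complex constants.

If $f=\psi(a+ib)$ and $g=\psi(a'+ib')\in X_r$, then $\ip fg=\int\rho(aa'+bb')$, and the transform of $\rho b'$ vanishes for $|\xi|<r$. By \eqref{equiv}, $|\ip fg|\le C_r\tn f\,\|g\|$. With $\|g\|_*=\sup\{\ip fg:\tn f\le1\}$, this gives
\begin{equation}\label{dual}
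\|g\|_*\le C_r\|g\|,\qquad\|g\|\le C_r\tn g\qquad(g\in X_r).
\end{equation}

Solve \eqref{lineq} with $f(0)=0$, and let $f_T$ be the average of $f$ over $[0,T]$. Averaging the equation and pairing with $g\in X_r$ yields
\[
\int Un_g=-\ip{f_T}{\cL g}-\frac1T\ip{f(T)}{(\gamma-i)^{-1}g}.
\]
By Lemma \ref{lin}, $\tn{f_T}$ and $\tn{f(T)}$ are at most $C\|U\|_{H^2}$. By \eqref{dual}, the last term tends to zero as $T\to\infty$. Since $U$ is arbitrary,
\[
\|n_g\|_{H^{-2}}\le C\|\cL g\|_* ,
\]
with $C$ independent of $r$. For any $\eta>0$, interpolation and \eqref{bdd} give $\|n_g\|\le\eta\tn g+C_\eta\|n_g\|_{H^{-2}}$. Insert this and $Q(g)\le\tn g\,\|\cL g\|_*$ in \eqref{gard}. For small $\eta$ we obtain
\begin{equation}\label{nondeg}
\tn g\le C\|\cL g\|_*\qquad\text{for all }g\in\textstyle\bigcup_rX_r .
\end{equation}

\emph{Step 3: if $Q\ge0$, then {\rm (L)} holds.} The Cauchy--Schwarz inequality for $Q$ and \eqref{bdd} give $\|\cL g\|_*\le CQ(g)^{1/2}$. Then (L) follows from \eqref{nondeg} by density. This finishes the case $\gamma>0$. It remains to show that $Q\ge0$ when $\gamma=0$ and (C) holds.

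\emph{Step 4: the Morse index is constant.} Put $\cL_\mu g=\cL g+2\mu n_g\psi$. Since $\|n_g\psi\|_*\le C\tn g$, there is $\mu_0>0$ such that \eqref{nondeg} holds for all $\cL_\mu$ with $0\le\mu\le\mu_0$, with twice the constant. Complexify $(a,b)$, and let $\cL_\mu(q)$ denote $\cL_\mu$ acting on pairs with $(a,b)(x+\ell)=e^{iq\cdot\ell}(a,b)(x)$ for $\ell\in\Lambda$. This operator is self-adjoint on a cell with weight $\rho$. It is bounded below, it has compact resolvent, and its eigenvalues are continuous in $(q,\mu)$.

We use wave packets. Fix a real Schwartz function $\chi\ne0$ with compactly supported Fourier transform. Let $q\notin\Lambda^*$, and let $F=\psi(a+ib)\ne0$, where $(a,b)$ is the real or imaginary part of a smooth pair with exponent $q$. Set $F_R=R^{-d/2}\chi(x/R)F$ and $r=\frac12\mathrm{dist}(q,\Lambda^*)$. For large $R$,
\begin{equation}\label{packet}
F_R\in X_r,\qquad c\le\|F_R\|\le\|F_R\|_{H^2}\le C,\qquad\|\cL_\mu F_R-(\cL_\mu F)_R\|\le C/R .
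\end{equation}
The lower bound holds because the quasi-periodic function $|F|^2$ has positive mean.

If $\cL_\mu(q)$ had a kernel, there would be such an $F$ with $\cL_\mu F=0$. Then \eqref{dual} and \eqref{nondeg} would give $\|F_R\|\le C\|\cL_\mu F_R\|\to0$, contradicting \eqref{packet}. So no eigenvalue vanishes for $q\notin\Lambda^*$ and $0\le\mu\le\mu_0$. This parameter set is connected modulo $\Lambda^*$. The number $\nu$ of negative eigenvalues of $\cL_\mu(q)$ is therefore constant on it.

By (C), $\cL_{\mu_0}(0)\ge0$, and every element of its kernel has $a=0$. Then \eqref{hydro} forces $b$ to be constant. The second eigenvalue of $\cL_{\mu_0}(0)$ is thus positive, and it remains positive for small $q$. Hence $\nu\le1$.

\emph{Step 5: $\nu$ is even.} Suppose that $\nu$ is odd. Take $q=(\pi/\ell_1,0,\dots,0)$, and consider the real pairs $(a,b)$ that are antiperiodic in $x_1$ and periodic in the other variables. The corresponding functions $\psi(a+ib)$ form a Hilbert space on the cell, in which $H$ is self-adjoint and commutes with multiplication by $i$. Regard this space as real. There $\cL$ has complexification $\cL_0(q)$, so it is invertible and has $\nu$ negative eigenvalues.

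Choose $\tau_0$ with $\cL+\tau_0\ge1$, and define
\[
\Phi(\tau,\lambda)=(\cL+\tau_0)^{-1}(\cL+\tau-i\lambda)=I-(\cL+\tau_0)^{-1}(\tau_0-\tau+i\lambda).
\]
These are compact perturbations of the identity. The Leray--Schauder degree \cite{deimling} of $\Phi(0,0)$ is $(-1)^\nu=-1$, whereas $\Phi(\tau_0,0)=I$. Fix $\lambda_0>2\|\rho\|_\infty$ and follow the polygonal path
\[
(0,0)\to(0,\lambda_0)\to(\tau_0,\lambda_0)\to(\tau_0,0).
\]
On the second segment $\Phi$ is injective, because $\|(H+\tau-i\lambda_0)F\|\ge\lambda_0\|F\|$ and $\|(\cL-H)F\|\le2\|\rho\|_\infty\|F\|$. On the third it is injective because $\ip F{(\cL+\tau_0-i\lambda)F}\ge\|F\|^2$. By homotopy invariance, $\Phi$ has a kernel somewhere on the first segment. So $-i\cL F=\lambda F$ for some $\lambda>0$ and some smooth $F\ne0$.

Solve \eqref{lineq} with $\gamma=0$, $U=0$ and $f(0)=F_R$. By \eqref{packet} and Duhamel's formula, $\|f(T)-e^{\lambda T}F_R\|\le C_T/R$. Lemma \ref{lin} and \eqref{dual} give
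\[
e^{\lambda T}\|F_R\|^2-C_T/R\le\ip{f(T)}{F_R}\le C,
\]
where $C$ depends on neither $T$ nor $R$. Letting $R\to\infty$ and then $T\to\infty$ yields a contradiction.

Steps 4 and 5 show that $\nu=0$. By the Bloch decomposition \cite{rs}, $Q\ge0$, and Step 3 completes the proof. \epf

\rem The impurity cannot be omitted from the definition of stability. Let $V=0$ and $\alpha=1$. By Galilean invariance and Theorem \ref{suff}, a plane wave of any velocity $\kappa$ withstands small perturbations of the data alone when $\gamma=0$. However, (L) holds only if $|\kappa|<\sqrt\rho$, and (C) holds if the cell is chosen small. In this case Theorem \ref{nec} is Landau's original criterion: the flow is stable exactly when it is strictly subsonic.

\section{Condensates with repulsive interaction}\label{sec:rep}

Let $\alpha=1$. The local speed of sound is $\sqrt\rho$ and the local flow velocity is $\nabla\theta$. We write $\mean$ for the average over a cell.

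\begin{lem}\label{sonic}
Let $\psi$ be nodeless. If $|\nabla\theta|^2<\rho$ everywhere, then {\rm (L)} holds. Conversely, if $Q\ge0$, then $\mean(\rho|\nabla\theta|^2)\le\mean(\rho^2)$.
\end{lem}

\pf Completing the square in \eqref{hydro} gives
\begin{equation}\label{square}
Q(f)=\int\tfrac12\rho|\nabla a|^2+\tfrac12\rho|\nabla b+2a\nabla\theta|^2+2\rho\big(\rho-|\nabla\theta|^2\big)a^2 .
\end{equation}
If $\rho>|\nabla\theta|^2$, then $Q$ controls $\|a\|_{H^1}^2$ and $\|\nabla b+2a\nabla\theta\|^2$. Hence it controls $\|\nabla b\|^2$, and (L) follows from \eqref{equiv}.

For the converse, choose orthonormal coordinates $(y_1,y')$ in which $\theta=py_1+\vartheta$, with $p$ constant and $\vartheta$ periodic in $x$. Take a nonzero real $G\in C_c^\infty$ and set
\[
G_\eta=G(\eta y_1,\eta^2y'),\qquad a=\partial_{y_1}G_\eta,\qquad b=-2(pG_\eta+\vartheta a).
\]
Then $\nabla b+2a\nabla\theta=-2p\nabla_{y'}G_\eta-2\vartheta\nabla a$. Both this vector field and $\nabla a$ have norm $O(\eta)\|a\|$. By the Riemann--Lebesgue lemma, $Q(f)/\|a\|^2\to2\mean(\rho^2-\rho|\nabla\theta|^2)$ as $\eta\to0$. \epf

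\subsection{Trivial phase}

\begin{theo}\label{real}
For $\alpha=1$ and any smooth periodic potential, a real nodeless Bloch state is stable at every $\gamma\ge0$ and satisfies \eqref{lip}. A real Bloch state with a zero is unstable at every $\gamma>0$.
\end{theo}

\pf The first claim follows from Lemma \ref{sonic} and Theorem \ref{suff}. A real Bloch state is periodic with respect to $2\Lambda$. If it has a zero, it is not a ground state of $H$ on the doubled cell. So there are a real periodic $F\ne0$ and $e>0$ with $HF=-eF$. The function $f=i\chi(x/R)F$ has $n_f=0$, and $Q(f)=h(f)<0$ for large $R$. Now apply Theorem \ref{nec}. \epf

\subsection{Nontrivial phase}

Let $\beta_i=\min r_i^2=\min(B_i,A_i+B_i)$.

\begin{theo}\label{exact}
Consider the solutions \eqref{family} with $\alpha=1$. If no factor has a zero, there is a threshold $s_*$ satisfying
\begin{equation}\label{bounds}
\frac{\mean(\varrho|\nabla\theta|^2)}{\mean(\varrho^2)}\;\le\;s_*\;\le\;\frac1{\beta_1\cdots\beta_d}\sum_{i=1}^d\frac{c_i^2}{\beta_i^2},
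\end{equation}
with the following properties.
\begin{enumerate}
\item For $s>s_*$, the solution is stable at every $\gamma\ge0$, and \eqref{lip} holds.
\item For $0<s\le s_*$, it is unstable at every $\gamma>0$.
\item At $\gamma=0$, it is unstable for all $0<s\le s_*$ if every factor is lowest-band. For arbitrary factors, it is unstable at $s=s_*$ whenever $s_*>0$.
\end{enumerate}
If some factor has a zero, the solution is unstable for all $s>0$ and all $\gamma>0$.
\end{theo}

\pf Let $\psi^{(1)}=\prod_i\psi_i$ be nodeless. Since $H$ does not depend on $s$, the Bogoliubov energy
\[
Q_s(f)=h(f)+2s\big\|\re\big(\overline{\psi^{(1)}}f\big)\big\|^2
\]
is affine and nondecreasing in $s$. The norms $\tn\cdot$ for different $s>0$ are equivalent. We have $\rho=s\varrho$ and $|\nabla\theta|^2=\sum_ic_i^2/r_i^4$. By Lemma \ref{sonic}, (L) holds when $s$ exceeds the right side of \eqref{bounds}. Hence $\{s\ge0:Q_s\ge0\}$ is a half-line $[s_*,\infty)$, and the upper bound in \eqref{bounds} holds. The second part of Lemma \ref{sonic}, applied for each $s>s_*$, gives the lower bound.

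If $s>s_*$, then $Q_s$ is a proper convex combination of $Q_{s_*}\ge0$ and a form $Q_S$, with $S$ large, that satisfies (L). So $Q_s$ satisfies (L). If (L) holds at some $s>0$, then \eqref{bdd} gives $Q_{s'}\ge0$ for $s'$ slightly below $s$, and so $s>s_*$. Thus (L) holds exactly for $s>s_*$. Statements 1 and 2 follow from Theorems \ref{suff} and \ref{nec}.

If all factors are lowest-band, then $H\ge0$ on functions with the Floquet multipliers of $\psi$. Hence (C) holds for every $s$. For arbitrary factors, (C) holds at $s=s_*$, because $Q_{s_*}\ge0$ makes every Bloch operator $\cL_0(q)$ nonnegative. Statement 3 now follows from Theorem \ref{nec}.

Finally, suppose that $\psi_1$, say, is a multiple of $\sn$ or $\cn$. Put $F=i\dn(m_1x_1,k_1)\prod_{l>1}\psi_l$. Then $n_F=0$ and $HF=-eF$, with $e=\omega_1-\frac12m_1^2k_1^2>0$. So $Q(\chi(x/R)F)<0$ for large $R$, and Theorem \ref{nec} applies. \epf

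By \eqref{bounds}, $s_*=0$ exactly when the phase is trivial in every direction. As an example, take the trigonometric solutions with $k_i=0$, $A_i=m_i=s=1$ and $B_i=B$. They are stable whenever $B^{d+1}>d(1+B)$. This holds for $B\ge1.77$ in two dimensions and for $B\ge1.69$ in three. For $d=2$, the lower bound in \eqref{bounds} equals
\[
\frac{(2B+1)\sqrt{B(1+B)}}{\big((B+\frac12)^2+\frac18\big)^2}.
\]
It exceeds $1$ at $B=0.7$, so that solution is unstable even without damping. The offset thresholds reported in \cite{dfk} refer to a few periods and no impurity, and need not agree with $s_*$.

\section{Condensates with attractive interaction}\label{sec:att}

\begin{theo}\label{attr}
For $\alpha=-1$ and any smooth periodic potential, no Bloch state satisfies {\rm (L)}, and every Bloch state is unstable at every $\gamma>0$.
\end{theo}

\pf Let $g=\chi(x/R)$. By \eqref{sub},
\[
Q(g\psi)=\tfrac12\int\rho|\nabla g|^2-2\int\rho^2g^2 .
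\]
The first term is $O(R^{d-2})$, and the second is at most $-cR^d$. So $Q(g\psi)<0$ for large $R$, and Theorem \ref{nec} applies. \epf

\rem In the proof of Theorem \ref{nec}, condition (C) served only to give $\nu\le1$. Thus a nodeless attractive state can be stable at $\gamma=0$ only if $\cL_0(q)$ has the same positive, even number of negative eigenvalues for all $q\notin\Lambda^*$.

\section{Discussion}

For nodeless Bloch states that satisfy the one-cell condition, a single inequality for the Bogoliubov energy decides nonlinear stability on the infinite lattice. This replaces the linear theorem of \cite{dfk} for positive solutions by a nonlinear one, extends it to states that carry a current, and provides the converse. It also makes precise the role of the offset observed there. The density has to be large enough to keep the flow subsonic. Being subsonic at every point is sufficient, and being no faster than sound on average is necessary.

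Some questions remain. Without damping, we have not proved that (L) is necessary for states with nodes, or for nodeless states whose Bloch operators have a constant positive even Morse index. The instabilities found here are measured by the integrated distance $D$ and are produced by perturbations spread over many cells. They do not imply pointwise growth or collapse. Finally, Theorem \ref{suff} bounds perturbations but does not show that they disperse.

\section*{Appendix A: The Cauchy problem}

The perturbation $w=u-\psi$ satisfies
\begin{equation}\label{weq}
w_t=-(i+\gamma)\big(\cL w+U\psi+Uw+\cN(w)\big),\qquad\cN(w)=\alpha\big(|w|^2\psi+2n_ww+|w|^2w\big).
\end{equation}
The operator $\cL+\frac12\Delta$ is bounded on $L^2$, $H^1$ and $H^2$. For $d\le3$ the space $H^2$ is an algebra contained in $L^\infty$, and
\begin{equation}\label{moser}
\|fg\|_{H^2}\le C\big(\|f\|_\infty\|g\|_{H^2}+\|g\|_\infty\|f\|_{H^2}\big).
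\end{equation}
The contraction principle gives a unique maximal $H^2$ solution. Suppose that $T^*<\infty$ and that $\|w\|_{H^1}$ is bounded. By \eqref{moser} and Gronwall's inequality, the solution extends beyond $T^*$ provided $w\in L^2(0,T^*;L^\infty)$. We verify this by the standard arguments \cite{caz}.

If $\gamma>0$, all terms on the right of \eqref{weq} other than the Laplacian are bounded in $L^2$. The semigroup $e^{(i+\gamma)t\Delta/2}$ maps $L^2$ to $H^{7/4}\subset L^\infty$ with norm $O(t^{-7/8})$ for small $t$. So $w$ is bounded in $L^\infty$.

If $\gamma=0$, we have $\|\cN(w)\|_{W^{1,4/3}}\le C\|w\|_{W^{1,4}}$, with $C$ depending on the $H^1$ bound. The remaining terms other than the Laplacian are bounded in $H^1$. On a compact interval $I\subset[0,T^*)$, the Strichartz estimates for the admissible pair $(8/d,4)$ give
\[
\|w\|_{L^{8/d}(I;W^{1,4})}\le C+C|I|^{1-d/4}\|w\|_{L^{8/d}(I;W^{1,4})} .
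\]
Taking $|I|$ small shows that $w\in L^{8/d}(0,T^*;W^{1,4})\subset L^2(0,T^*;L^\infty)$.

\section*{Appendix B: From nonlinear stability to a linear estimate}

This appendix proves Lemma \ref{lin}. We first show that
\begin{equation}\label{compare}
D(\psi+w)\le\tfrac12\quad\Longrightarrow\quad\tn w\le C\big(1+\|w\|_{L^4}^2\big).
\end{equation}
Write $\psi+w=e^{i\phi}(\psi+z)$ with $\|z\|_{H^1}^2+\|\nabla\phi\|_{H^2}^2\le1$. Then
\[
w=i(\sin\phi)\psi+p\psi+e^{i\phi}z,\qquad p=\cos\phi-1 .
\]
Here $\sin\phi\in H^3$, and the norms $\|\nabla\sin\phi\|_{H^2}$, $\|e^{i\phi}z\|_{H^1}$ and $\|\nabla p\|$ are bounded by a constant. Moreover,
\[
\rho p=n_w-\re(\bar\psi e^{i\phi}z),\qquad 2n_w=2n_z+|z|^2-|w|^2 .
\]
So $\|\rho p\|\le C(1+\|w\|_{L^4}^2)$. By \eqref{poinc}, $\|p\psi\|_{H^1}$ obeys the same bound. Using $\sin\phi$ as the phase in the definition of $\tn w$ proves \eqref{compare}.

Now let $\epsilon$ correspond to $\delta=\frac12$ in the definition of stability. By linearity we may assume that $\|f(0)\|_{H^2}+\|U\|_{H^2}=\epsilon/2$. It then suffices to bound $\tn{f(T)}$ by a constant independent of $f(0)$, $U$ and $T$.

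For $\ell\in\Lambda$, let $Sg(x)=e^{i\kappa\cdot\ell}g(x-\ell)$. This map fixes $\psi$, commutes with $\cL$, and preserves $\tn\cdot$ and all Sobolev norms. For an integer $M$, set
\[
F(t)=M^{-1/2}\sum_{n=1}^MS^nf(t),\qquad U_M=M^{-1/2}\sum_{n=1}^MU(\cdot-n\ell).
\]
Then $F$ solves \eqref{lineq} with impurity $U_M$.

As $|\ell|\to\infty$, the nonzero powers of $S$ tend weakly to zero. The cross terms in $\|F\|_{H^2}^2$, $\|U_M\|_{H^2}^2$ and the quadratic form $\tn F^2$ therefore vanish in the limit. The set $\{f(t):0\le t\le T\}$ is compact in $H^2$, so this convergence is uniform on $[0,T]$, and $f(x,t)\to0$ uniformly in $t$ as $|x|\to\infty$. For each $M$ we can thus choose $\ell$ so large that
\begin{gather*}
\|F(0)\|_{H^2}+\|U_M\|_{H^2}\le\epsilon,\qquad\tn{f(T)}\le\tn{F(T)}+1,\\
\|F(t)\|_{H^2}\le C_T,\qquad\|F(t)\|_\infty+\|U_M\|_\infty\le C_TM^{-1/2}\qquad(0\le t\le T).
\end{gather*}
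Here and below, $C_T$ may depend on $f$, $U$ and $T$, but not on $M$.

Let $w$ solve the nonlinear equation \eqref{weq} with impurity $U_M$ and $w(0)=F(0)$. The difference $v=w-F$ satisfies
\[
v_t=-(i+\gamma)\big(\cL v+U_M(F+v)+\cN(F+v)\big),\qquad v(0)=0 .
\]
By \eqref{moser}, as long as $\|v\|_{H^2}\le1$,
\[
\|U_M(F+v)+\cN(F+v)\|_{H^2}\le C_T\big(M^{-1/2}+\|v\|_{H^2}\big).
\]
For large $M$, Gronwall's inequality shows that $w$ exists on $[0,T]$ and that $\|v\|_{H^2}\le C_TM^{-1/2}$ there. In particular,
\[
\|w(T)\|_{L^4}^2\le\|w(T)\|_\infty\|w(T)\|\le C_TM^{-1/2}.
\]
Stability gives $D(\psi+w(T))\le\frac12$. Hence, by \eqref{compare},
\[
\tn{f(T)}\le1+\tn{w(T)}+\|v(T)\|_{H^1}\le1+C+C_TM^{-1/2},
\]
where $C$ depends only on $\psi$. Letting $M\to\infty$ proves the lemma. \epf

\begin{thebibliography}{99}\small

\bibitem{ap} G. E. Astrakharchik and L. P. Pitaevskii, Motion of a heavy impurity through a Bose-Einstein condensate, Phys. Rev. A 70 (2004), 013608.

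\bibitem{bdr} L. Bengel and B. de Rijk, Multiple front and pulse solutions in spatially periodic systems, arXiv:2502.02467.

\bibitem{bkmr} A. Bloch, P. S. Krishnaprasad, J. E. Marsden and T. S. Ratiu, Dissipation induced instabilities, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 11 (1994), 37--90.

\bibitem{bcdkp} J. C. Bronski, L. D. Carr, B. Deconinck, J. N. Kutz and K. Promislow, Stability of repulsive Bose-Einstein condensates in a periodic potential, Phys. Rev. E 63 (2001), 036612.

\bibitem{br} J. C. Bronski and Z. Rapti, Modulational instability for nonlinear Schr\"odinger equations with a periodic potential, Dyn. Partial Differ. Equ. 2 (2005), 335--355.

\bibitem{bgr} E. Bukieda, L. Gar\'enaux and B. de Rijk, Orbital stability of plane waves in the Klein--Gordon equation against localized perturbations, arXiv:2506.06029.

\bibitem{bur} E. Bukieda and B. de Rijk, Nonlinear stability of periodic waves in the Korteweg--de Vries equation under localized perturbations, arXiv:2607.08401.

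\bibitem{caz} T. Cazenave, {\em Semilinear Schr\"odinger Equations}, Courant Lecture Notes 10, AMS, 2003.

\bibitem{cgp} J. Chen, C. Grant and D. E. Pelinovsky, Nonlinear stability of periodic waves in the Benjamin--Ono equation, arXiv:2611.27036.

\bibitem{cw} Z. Chen and B. Wu, Stability of Bose-Einstein condensates in two-dimensional optical lattices, Phys. Rev. A 81 (2010), 043611.

\bibitem{cmb} S. Choi, S. A. Morgan and K. Burnett, Phenomenological damping in trapped atomic Bose-Einstein condensates, Phys. Rev. A 57 (1998), 4057.

\bibitem{crit} Critical velocities for the 1D Gross--Pitaevskii equation with a traveling measure potential, preprint, arXiv:2612.21901.

\bibitem{dfk} B. Deconinck, B. A. Frigyik and J. N. Kutz, Dynamics and stability of Bose-Einstein condensates: the nonlinear Schr\"odinger equation with periodic potential, J. Nonlinear Sci. 12 (2002), 169--205; arXiv:cond-mat/0106231.

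\bibitem{deimling} K. Deimling, {\em Nonlinear Functional Analysis}, Springer, 1985, Section 8.

\bibitem{hakim} V. Hakim, Nonlinear Schr\"odinger flow past an obstacle in one dimension, Phys. Rev. E 55 (1997), 2835.

\bibitem{kks} T. Kapitula, P. G. Kevrekidis and B. Sandstede, Counting eigenvalues via the Krein signature in infinite-dimensional Hamiltonian systems, Physica D 195 (2004), 263--282.

\bibitem{landau} L. D. Landau, The theory of superfluidity of helium II, J. Phys. USSR 5 (1941), 71.

\bibitem{lm} L. Lassoued and P. Mironescu, Ginzburg--Landau type energy with discontinuous constraint, J. Anal. Math. 77 (1999), 1--26.

\bibitem{maris} M. Mari\c s, Traveling waves for nonlinear Schr\"odinger equations with nonzero conditions at infinity, Ann. of Math. 178 (2013), 107--182.

\bibitem{rs} M. Reed and B. Simon, {\em Methods of Modern Mathematical Physics IV}, Academic Press, 1978, Section XIII.16.

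\bibitem{wn} B. Wu and Q. Niu, Landau and dynamical instabilities of the superflow of Bose-Einstein condensates in optical lattices, Phys. Rev. A 64 (2001), 061603(R).

\bibitem{zhidkov} P. E. Zhidkov, {\em Korteweg--de Vries and Nonlinear Schr\"odinger Equations: Qualitative Theory}, Lecture Notes in Math. 1756, Springer, 2001.

\end{thebibliography}

\end{document}
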